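\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\NC}{\textsc{NC}}
\newcommand{\conv}{\textsc{Conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Smallest Noncrossing Partition Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Every set of $n$ points in general position in the plane has a lattice of
    noncrossing partitions. We prove that this lattice has at least as many
    elements in each rank as the classical one, as conjectured by Razen and
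    Welzl. We also show that the configurations with Catalan many noncrossing
    partitions are exactly those found by Cohen, Dougherty, Harsh and Martin,
    and we determine the second smallest size of the lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a set of $n$ points in the plane in general position, meaning that
no three lie on a line. A partition of $P$ is \emph{noncrossing} when no two of
its blocks have intersecting convex hulls, and refinement makes the set $\NC(P)$
of these partitions into a lattice. Write $f_k(P)$ for the number of its elements
with $k$ blocks. For points in convex position, Kreweras \cite{kreweras} found
that $f_k(P)$ is the Narayana number
$N_{n,k}=\frac1n\binom nk\binom n{k-1}$, so that $|\NC(P)|$ is the Catalan number
$C_n=\frac1{n+1}\binom{2n}n$. Pilz, Welzl and Wettstein \cite{pww} showed that
the total is still $C_n$ when exactly one point lies inside the convex hull.
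More generally, Cohen, Dougherty, Harsh and Martin \cite{cdhm} proved that
$f_k(P)=N_{n,k}$ for all $k$ whenever $P$ has \emph{Property~$\Delta_1$}, that is,
whenever no triangle spanned by $P$ has two points of $P$ in its interior.
They left open whether this hypothesis is necessary.

What do the Narayana numbers say about an arbitrary configuration? Razen and
Welzl \cite{rw} conjectured that $f_k(P)\geq N_{n,k}$ always holds, and proved this
for $k\leq 3$ and for $k\geq n-3$. Convex position is known to minimize the numbers
of noncrossing perfect matchings and spanning trees \cite{gnt} and of partial
triangulations \cite{kvy}. Other work on $\NC(P)$ has dealt with upper bounds
\cite{sw,gsx} and with configurations that have collinear points \cite{cones,hull},
but to our knowledge even the inequality $|\NC(P)|\geq C_n$ has remained open.
Our first theorem settles the conjecture.

\begin{mainthm}[Theorem~\ref{thm:lower}]\label{main:lower}
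    If $P$ is a set of $n$ points in general position, then
    $f_k(P)\geq N_{n,k}$ for all $k$. Consequently $|\NC(P)|\geq C_n$.
\end{mainthm}

General position cannot be dropped, since $n$ collinear points have only $2^{n-1}$
noncrossing partitions. When Property~$\Delta_1$ fails, the bound improves by an
explicit amount. Put $f(P)=\sum_k f_k(P)t^k$ and $N_n=\sum_k N_{n,k}t^k$, and write
$g\succeq h$ if the polynomial $g-h$ has nonnegative coefficients.

\begin{mainthm}[Theorem~\ref{thm:gap} and Proposition~\ref{prop:sharp}]\label{main:gap}
    If $P$ is a set of $n$ points in general position without Property~$\Delta_1$,
    then there are positive integers $p,q,r$ with $p+q+r=n-2$ such that
    \[
        f(P)\succeq N_n+N_pN_qN_r .
    \]
    For every such triple $p,q,r$, some configuration attains equality.
\end{mainthm}

This yields a strong converse to the theorem of \cite{cdhm}: a single rank is
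enough to detect Property~$\Delta_1$.

\begin{mainthm}[Corollary~\ref{cor:equality}]\label{main:equality}
    For a set $P$ of $n\geq5$ points in general position, the following are equivalent:
    \begin{enumerate}
        \item $P$ has Property~$\Delta_1$;
        \item $|\NC(P)|=C_n$;
        \item $f_k(P)=N_{n,k}$ for at least one $k$ with $3\leq k\leq n-2$.
    \end{enumerate}
    The second smallest value of $|\NC(P)|$ among all such sets is
    \[
        C_n+C_{\lfloor (n-2)/3\rfloor}\,C_{\lfloor (n-1)/3\rfloor}\,C_{\lfloor n/3\rfloor}.
    \]
\end{mainthm}

The authors of \cite{cdhm} also proved that $\NC(P)$ is graded and rank-symmetric
under the weaker \emph{Property~$\Delta_2$}, which requires each convex $m$-gon
spanned by $P$ to have fewer than $m$ points of $P$ in its interior. They raised
the question of necessity here as well. We show that the requirement on triangles
is necessary, while the full property is not.

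\begin{mainthm}[Theorem~\ref{thm:symmetry} and Proposition~\ref{prop:chain}]\label{main:symmetry}
    If $P$ is in general position and $\NC(P)$ is rank-symmetric, then every
    triangle spanned by $P$ has at most two points of $P$ in its interior.
    However, there is a set of eight points in general position without
    Property~$\Delta_2$ whose lattice is graded and rank-symmetric.
\end{mainthm}

We do not know a geometric condition which is equivalent to rank-symmetry.

Our method is linear algebra. We attach an element of an exterior algebra to each
partition, and prove that the noncrossing partitions of any configuration span one
fixed space whose graded dimensions are the Narayana numbers. The difference
$f_k(P)-N_{n,k}$ is therefore the dimension of a space of linear relations, and
we build such relations from a triangle with two interior points.
For points on a circle, algebra of this kind is well established. Kenyon and Wilson
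\cite{kw} expand arbitrary partitions linearly in terms of noncrossing ones, and
Kim and Rhoades \cite{kr} resolve crossings using exterior elements
defined block by block, of which ours are a variant. We also borrow from
Garc\'ia, Noy and Tejel \cite{gnt} the idea of sorting a configuration around
an extreme point and cutting along a line through that point.

Section~\ref{sec:partitions} fixes notation and records some elementary facts.
Sections~\ref{sec:algebra} and \ref{sec:tripods} develop the two tools, namely the
exterior algebra and the five-point subsets which we call ``tripods.''
Theorem~\ref{main:lower} is proved in Section~\ref{sec:cuts},
Theorems~\ref{main:gap} and \ref{main:equality} in Section~\ref{sec:gap}, and
Theorem~\ref{main:symmetry} in Section~\ref{sec:symmetry}.

\section{Noncrossing Partitions}
\label{sec:partitions}

We first set up terminology and state the earlier result on which we rely.
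Throughout, a \emph{configuration} is a nonempty finite subset of the plane in
general position, and $P$ is a configuration of $n$ points. A point of $P$ is
\emph{extreme} if it is a vertex of the convex hull $\conv(P)$.

\begin{defn}
    A partition of $P$ with $k$ blocks has \emph{rank} $n-k$. The lattice $\NC(P)$ is
    \emph{graded} if every covering relation raises the rank by one, and it is
    \emph{rank-symmetric} if $f_k(P)=f_{n+1-k}(P)$ for all $k$. For a three-element set
    $T\subseteq P$, let $\iota(T)$ be the number of points of $P$ in the interior of
    $\conv(T)$. Thus $P$ has Property~$\Delta_1$ when $\iota(T)\leq1$ for all $T$.
\end{defn}

\begin{thm}[{\cite[Theorem~5.4]{cdhm}}]\label{thm:cdhm}
    If $P$ has Property~$\Delta_1$, then $f(P)=N_n$.
\end{thm}

Beyond the classical case of convex position, this theorem is used only in
Proposition~\ref{prop:sharp} and Corollary~\ref{cor:equality}.

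\begin{rem}\label{rem:radon}
    Four points in general position can be split in exactly one way into two sets with
    intersecting convex hulls. This \emph{Radon partition} consists of either two
    crossing segments or a triangle and a point inside it. Two disjoint subsets of $P$
    have intersecting hulls exactly when a segment spanned by one crosses a segment
    spanned by the other, or a point of one lies in a triangle spanned by the other.
    Hence a partition of $P$ is noncrossing if and only if none of its restrictions
    to four points is a Radon partition.
\end{rem}

For $u,v\in P$, let $f_{uv}(P)$ be the part of $f(P)$ contributed by partitions in which
$u$ and $v$ share a block.

\begin{lem}\label{lem:contract}
    Let $uv$ be an edge of $\conv(P)$, allowing $P=\{u,v\}$. Deleting $u$ is a bijection
    from the partitions in $\NC(P)$ where $u$ and $v$ share a block to the partitions in
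    $\NC(P-\{u\})$ whose block $B\ni v$ contains every point of $P$ interior to a triangle
    $uvw$ with $w\in B$. In particular, $f_{uv}(P)=N_{n-1}$ if $P$ is in convex position.
\end{lem}

\begin{proof}
    Deletion is injective, and its values have the stated property. Conversely, take a
    partition with this property and add $u$ to $B$. If $B=\{v\}$, no crossing
    appears because $uv$ is an edge of $\conv(P)$. Otherwise, let $v,u,w$ be consecutive
    vertices of $\conv(B\cup\{u\})$, so that this polygon is the union of $\conv(B)$ and the
    triangle $uvw$. Any other block $B'$ has no point in the triangle, and $\conv(B')$
    misses the sides $uv$ and $vw$. If $\conv(B')$ met the triangle, then one of its edges
    would do so, and this edge would cross two of the three sides, which is impossible.
\end{proof}

The Narayana numbers will enter our algebra through the following objects.

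\begin{defn}
    A \emph{diagram} on a finite set $S$ is a pair $(D,M)$, where $D\subseteq S$ and $M$ is
    a set of pairwise disjoint two-element subsets of $S-D$, called \emph{arcs}. Its
    \emph{degree} is $|D|+|M|$. Given a linear order on $S$, the diagram is \emph{standard} if
    there are no arcs $\{a,c\}$ and $\{b,d\}$ with $a<b<c<d$.
\end{defn}

\begin{lem}\label{lem:diagrams}
    There are $N_{n,k}$ standard diagrams of degree $k-1$ on $\{1,\ldots,n-1\}$.
\end{lem}

\begin{proof}
    Label the vertices of a convex polygon $0,1,\ldots,n-1$ in order. Given a noncrossing
    partition with $k$ blocks, discard the block of $0$, let $D$ consist of the remaining
    singletons, and replace each other block $B$ by the arc $\{\min B,\max B\}$. The
    result is a standard diagram of degree $k-1$. The inverse map places each unused
    element in the block of the innermost arc surrounding it, or in the block of $0$ if there
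    is no such arc. The count now follows from \cite{kreweras}.
\end{proof}

\section{Exterior Algebras}
\label{sec:algebra}

This section constructs the vector space which the noncrossing partitions will span.
The construction depends only on a finite set $S$, and not on its position in the plane.

\begin{defn}
    Let $E(S)$ be the real exterior algebra on anticommuting variables $\theta_s$ and $\xi_s$,
    where $s\in S$. For $A\subseteq S$ and $a,b\in S$, define
    \[
        \theta_A=\sum_{s\in A}\theta_s,\qquad \xi_A=\sum_{s\in A}\xi_s,\qquad
        z_A=\theta_A\xi_A,\qquad e_{ab}=\theta_a\xi_b+\theta_b\xi_a .
    \]
    We write $z_a$ for $z_{\{a\}}$, so $e_{aa}=2z_a$. Note that $z_\emptyset=0$.
    Let $R(S)$ be the commutative subalgebra generated by $1$ and the $e_{ab}$, graded so that
    each $e_{ab}$ has degree one.
\end{defn}

Expanding the product shows that
\begin{equation}\label{eq:expand}
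    z_A=\sum_{a\in A}z_a+\sum_{\substack{\{a,b\}\subseteq A\\ a\neq b}}e_{ab},
\end{equation}
so $z_A$ is an element of $R(S)$ of degree one. If $S$ is the disjoint union of possibly empty sets
$A_1,\ldots,A_k$, then the identities $\theta_Az_A=\xi_Az_A=0$ give
\begin{equation}\label{eq:absorb}
    z_{A_1}\cdots z_{A_k}=z_S\,z_{A_1}\cdots z_{A_{k-1}}.
\end{equation}
Finally, for real numbers $v_s$, the element
$\sum_{a,b}v_av_be_{ab}=2(\sum_s v_s\theta_s)(\sum_s v_s\xi_s)$ has square zero. Polarizing this
identity gives, for all $a,b,c,d\in S$ (not necessarily distinct),
\begin{equation}\label{eq:three}
    e_{ab}e_{cd}+e_{ac}e_{bd}+e_{ad}e_{bc}=0.
\end{equation}

For a diagram $(D,M)$, put $m_{D,M}=\prod_{d\in D}z_d\prod_{\{a,b\}\in M}e_{ab}$. The next lemma
adapts the noncrossing basis from classical invariant theory; see \cite{kungrota}.

\begin{lem}\label{lem:basis}
    Fix a linear order on $S$.
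    \begin{enumerate}
        \item Each $m_{D,M}$ is a linear combination of elements $m_{D,M'}$, where $(D,M')$ is
        standard and $M'$ has the same set of endpoints as $M$.
        \item The elements $m_{D,M}$ with $(D,M)$ standard form a basis of $R(S)$. Consequently
        $\sum_j\dim R(S)_j\,t^{j+1}=N_{|S|+1}$.
    \end{enumerate}
\end{lem}

\begin{proof}
    Place $S$ on a circle in the given order and draw arcs as chords. Equation~\eqref{eq:three}
    replaces two crossing chords by the two pairs of opposite sides of their quadrilateral.
    Each of these pairs has smaller total length than the crossing pair, so the process terminates.
    This proves (1).

    We have $z_ae_{ab}=0$, and \eqref{eq:three} gives $e_{ab}e_{ac}=-z_ae_{bc}$. For $b,c\neq a$, the
    second rule lowers the number of factors with two distinct indices. Thus every product of
    generators is a scalar multiple of some $m_{D,M}$, and the standard diagrams span by (1).

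    Let $U$ be the set of endpoints of $M$. Each exterior monomial of $m_{D,M}$ uses both variables
    at every $d\in D$, one variable at every $u\in U$, and no others. It therefore suffices to prove
    independence with $D$ and $U$ fixed. Read the variables at $U$ in order, as a word in the letters
    $\theta<\xi$. The $2^{|M|}$ terms of $m_{D,M}$ give distinct words, and the lexicographically first has
    $\theta$ exactly at the smaller endpoint of each arc. A standard $M$ is recovered from this word
    by matching parentheses. The leading terms are thus distinct, which proves independence.
    The dimensions are given by Lemma~\ref{lem:diagrams}.
\end{proof}

\begin{lem}\label{lem:ideal}
    If $|S|=n\geq1$, then the part of degree $k$ of the ideal $I(S)=z_SR(S)$ has dimension $N_{n,k}$.
\end{lem}

\begin{proof}
    Fix $s\in S$ and let $S'=S-\{s\}$. By Lemma~\ref{lem:basis}, it is enough to show that
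    $m\mapsto z_Sm$ is a bijection $R(S')\to I(S)$. It is injective because the terms of $z_Sm$ which
    contain both $\theta_s$ and $\xi_s$ add up to $\theta_s\xi_sm$. For surjectivity, let
    $\varphi\colon E(S)\to E(S')$ be the substitution $\theta_s\mapsto-\theta_{S'}$,
    $\xi_s\mapsto-\xi_{S'}$, which carries $R(S)$ into $R(S')$. For any $g$, the difference
    $g-\varphi(g)$ lies in the ideal generated by $\theta_S$ and $\xi_S$. This ideal is annihilated by
    $z_S$, so $z_Sg=z_S\varphi(g)$.
\end{proof}

\begin{defn}
    For a partition $\pi$ of $P$, let $F_\pi=\prod_{B\in\pi}z_B$. If $\pi$ has $k$ blocks, then
    $F_\pi\in I(P)_k$ by \eqref{eq:absorb}. Let $V_k(P)$ be the real vector space whose basis is the set
    of noncrossing partitions of $P$ with $k$ blocks, and let
    \[
        \Phi_k\colon V_k(P)\to I(P)_k
    \]
    be the linear map which sends $\pi$ to $F_\pi$.
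\end{defn}

\section{Tripods}
\label{sec:tripods}

We next examine the five-point subsets which violate Property~$\Delta_1$. Each one gives an identity in
$E(P)$, which Sections~\ref{sec:gap} and \ref{sec:symmetry} will turn into elements of $\ker\Phi_k$.

\begin{defn}
    A \emph{tripod} is a five-element subset of $P$ whose convex hull is a triangle. The number of
    tripods is $\sum_T\binom{\iota(T)}2$, which is zero exactly when $P$ has Property~$\Delta_1$.
\end{defn}

\begin{lem}\label{lem:center}
    The points of a tripod can be labeled $a,b,c,x,y$ so that, for some point $o$ interior to the
    triangle $abc$, the points $x$ and $y$ lie in the open segments $ob$ and $oc$ respectively.
\end{lem}

\begin{proof}
    The line through the two inner points separates one vertex $a$ of the triangle from the other two,
    $b$ and $c$. It cuts off a convex quadrilateral which has $bc$ as one side and has the inner points on the
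    opposite side. Label these so that $b,x,y,c$ occur in this order along the boundary. The lines $bx$ and
    $cy$ then meet the quadrilateral in disjoint segments. Each of these lines joins a vertex of
    the triangle to an interior point of the opposite side, so they cross at an interior point $o$ of the triangle.
    Since $o$ is outside the quadrilateral, it lies beyond $x$ and $y$.
\end{proof}

\begin{figure}
    \centering
    \begin{tikzpicture}[scale=0.8]
        \coordinate (o) at (0,1);
        \coordinate (a) at (0,3);
        \coordinate (b) at (-2.5,-1);
        \coordinate (c) at (2.5,-1);
        \coordinate (x) at (-1,0.2);
        \coordinate (y) at (1,0.2);
        \draw[dashed,gray] (a)--(b)--(c)--cycle;
        \draw[thick,blue] (o)--(0,3.9) (o)--(-3.5,-1.8) (o)--(3.5,-1.8);
        \foreach \p in {a,b,c,x,y} \fill (\p) circle (2.5pt);
        \filldraw[fill=white] (o) circle (2.5pt);
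        \node[right] at (a) {$a$};
        \node[above left] at (b) {$b$};
        \node[above right] at (c) {$c$};
        \node[below right] at (x) {$x$};
        \node[below left] at (y) {$y$};
        \node[above right] at (o) {$o$};
        \node at (0,-1.6) {$K_1$};
        \node at (-2.6,1.7) {$K_2$};
        \node at (2.6,1.7) {$K_3$};
    \end{tikzpicture}
    \caption{A tripod and its three sectors}
    \label{fig:tripod}
\end{figure}

For the rest of the section, fix a tripod $X=\{a,b,c,x,y\}$ labeled in this way. The rays from $o$ through
$a$, $b$ and $c$ divide the plane into three closed sectors, each with angle less than $180^\circ$. As in
Figure~\ref{fig:tripod}, let $K_1$ be the sector containing $b$ and $c$, let $K_2$ contain $a$ and $b$, and
let $K_3$ contain $a$ and $c$. Write $P-X$ as a disjoint union $Q_1\cup Q_2\cup Q_3$ with $Q_i\subseteq K_i$.
This involves a choice only if a second point of $P$ lies on the ray through $a$, and we make that choice once and for all.

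\begin{defn}
    An \emph{assignment} is a map $\eps\colon X\to\{1,2,3\}$ with $s\in K_{\eps(s)}$ for all $s\in X$.
    Each point has two options, so there are $32$ assignments. Put
    \[
        P_i^\eps=Q_i\cup\eps^{-1}(i)\qquad\text{and}\qquad Z_\eps=z_{P_1^\eps}z_{P_2^\eps}z_{P_3^\eps}.
    \]
    A partition of $P$ \emph{fits} $\eps$ if each of its blocks lies in some $P_i^\eps$. Let $\eps_0$ be the
    assignment
    \[
        x,y\mapsto1,\qquad a,b\mapsto2,\qquad c\mapsto3,
    \]
    and let $\eps_1$ agree with $\eps_0$ except that $c\mapsto1$. Finally, $\sgn(\eps)$ is $1$ or $-1$ according to
    whether $\eps$ differs from $\eps_0$ at an even or odd number of points.
\end{defn}

\begin{lem}\label{lem:tripod}
    For each assignment $\eps$, the sets $P_1^\eps,P_2^\eps,P_3^\eps$ have pairwise disjoint convex hulls. Moreover,
    $\sum_\eps\sgn(\eps)Z_\eps=0$.
\end{lem}

\begin{proof}
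    Two sectors $K_i$ and $K_j$ meet in a ray which is a face of both. Hence $\conv(P_i^\eps)$ meets this ray in the
    convex hull of the points of $P_i^\eps$ lying on it, and likewise for $P_j^\eps$. The ray contains at most two points
    of $P$, so these two hulls are disjoint.

    For $s\in X$, let $\delta_s$ be $0$ if $\eps(s)=\eps_0(s)$ and $1$ otherwise. Each $\theta_{P_i^\eps}$ and each
    $\xi_{P_i^\eps}$ is an affine function of these five numbers. By \eqref{eq:absorb},
    $Z_\eps=z_Pz_{P_1^\eps}z_{P_2^\eps}$, so $Z_\eps$ is a polynomial of degree at most four in the $\delta_s$, with
    coefficients in $E(P)$. Each of its monomials omits some $\delta_s$, and therefore has alternating sum zero.
\end{proof}

To see that this identity gives nontrivial relations, we will extract one coefficient. Every element of
$E(P)$ is uniquely a sum $\sum_\nu\nu g_\nu$, where $\nu$ runs over a monomial basis of $E(X)$ and $g_\nu\in E(P-X)$.
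Let $\psi\colon E(P)\to E(P-X)$ be the linear map which returns the coefficient of
\[
    \mu=\theta_x\xi_y\,\theta_a\xi_b\,\theta_c\xi_c .
\]

\begin{lem}\label{lem:detect}
    The map $\psi$ has the following properties.
    \begin{enumerate}
        \item If $m\in E(P-X)$, then $\psi(Z_{\eps_0}m)=m$ and $\psi(Z_{\eps_1}m)=0$.
        \item If $\pi$ fits an assignment $\eps'\in\{\eps_0,\eps_1\}$ and also an assignment
        $\eps\notin\{\eps_0,\eps_1\}$, then $\psi(F_\pi)=0$.
    \end{enumerate}
\end{lem}

\begin{proof}
    The monomial $\mu$ arises from $Z_{\eps_0}$ in exactly one way, with the three factors supplying $\theta_x\xi_y$,
    $\theta_a\xi_b$ and $\theta_c\xi_c$. It does not arise from $Z_{\eps_1}$, where the first factor would have to supply
    four variables. This proves (1).

    For (2), note that $\eps_0$ and $\eps_1$ exhaust the options for $c$, so $\eps(s)\neq\eps'(s)$ for some
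    $s\in\{a,b,x,y\}$. Let $i=\eps(s)$ and $j=\eps'(s)$. The block $B$ of $\pi$ containing $s$ satisfies
    \[
        B\subseteq P_i^\eps\cap P_j^{\eps'}\subseteq X\cap K_i\cap K_j ,
    \]
    and the last set is $\{a\}$, $\{b,x\}$ or $\{c,y\}$. Since $\eps'(b)\neq\eps'(x)$, either $B=\{s\}$ or $B=\{c,y\}$.
    Every monomial of $F_\pi$ has exactly two variables indexed by points of $B$. However, $\mu$ has one such variable in
    the first case and three in the second. Thus $\psi(F_\pi)=0$.
\end{proof}

\section{Cuts and Narayana Numbers}
\label{sec:cuts}

Theorem~\ref{main:lower} will follow once we know that each $\Phi_k$ is surjective. The idea is to cut $P$ along a line,
apply induction on both sides, and compare the results as the line moves across one or two points.

\begin{defn}
    A \emph{cut} of $P$ is a subset $A\subseteq P$, possibly empty or all of $P$, consisting of the points on one side of
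    a line which misses $P$.
\end{defn}

If a line $\ell$ passes through one or two points of $P$ and $A$ is the set of points strictly on one side of it, then
$A\cup J$ is a cut for every $J\subseteq\ell\cap P$, as one sees by translating or rotating $\ell$ slightly.

\begin{prop}\label{prop:span}
    For every configuration $P$, the elements $F_\pi$ with $\pi\in\NC(P)$ span $I(P)$. Equivalently, each $\Phi_k$ is surjective.
\end{prop}

\begin{proof}
    Let $W$ be the span of these elements, and assume the result for all configurations with fewer points. We claim that
    \begin{equation}\label{eq:cut}
        z_Pz_Am\in W\quad\text{for every cut $A$ and every } m\in R(A)R(P-A).
    \end{equation}
    Here and below, a product of subspaces means the span of the products of their elements. If $A$ is empty or equal to
    $P$, then $z_Pz_A=0$. Otherwise, \eqref{eq:absorb} gives $z_Pz_Am=z_Az_{P-A}m\in I(A)I(P-A)$. By induction, this
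    element is a linear combination of products $F_\sigma F_\tau=F_{\sigma\cup\tau}$ with $\sigma\in\NC(A)$ and
    $\tau\in\NC(P-A)$. Each $\sigma\cup\tau$ is noncrossing because $A$ is a cut, and \eqref{eq:cut} follows.

    By Lemma~\ref{lem:basis}, it remains to show that $z_Pm_{D,M}\in W$ for every diagram $(D,M)$ on $P$.

    First, suppose that $M\neq\emptyset$. Let $U$ be the set of endpoints of $M$ and let $a$ be an extreme point of $U$.
    As seen from $a$, the other points of $U$ lie within an angle of less than $180^\circ$. Choose a linear order on $P$ in
    which $a$ comes first and the rest of $U$ appears in counterclockwise order within this angle. By
    Lemma~\ref{lem:basis}(1), we may assume that $(D,M)$ is standard for this order. Let $\{a,b\}$ be the arc at $a$, and
    let $A$ and $B$ be the sets of points of $P$ strictly on the two sides of the line $ab$. Every other arc has both
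    endpoints before $b$ or both after $b$, so it lies in $A$ or in $B$. Also $D\subseteq A\cup B$, by general position.
    Therefore $m_{D,M}=e_{ab}m$ with $m\in R(A)R(B)$. By \eqref{eq:expand},
    \[
        z_Pm_{D,M}=z_P\left(z_{A\cup\{a,b\}}-z_{A\cup\{a\}}-z_{A\cup\{b\}}+z_A\right)m .
    \]
    Each of the four subscripts is a cut which contains $A$ and avoids $B$, so all four terms lie in $W$ by \eqref{eq:cut}.

    Next, suppose that $M=\emptyset$ and $D\neq\emptyset$. Pick $d\in D$ and a line which meets $P$ only at $d$, and let
    $A$ and $B$ be the sets of points strictly on its two sides. Then $m=m_{D-\{d\},\emptyset}$ lies in $R(A)R(B)$, and
    \eqref{eq:expand} gives
    \[
        z_Pm_{D,\emptyset}=z_Pz_dm=z_P\left(z_{A\cup\{d\}}-z_A\right)m-\sum_{a\in A}z_Pe_{ad}m .
    \]
    The first term lies in $W$ by \eqref{eq:cut}. In the sum, $e_{ad}m$ is zero if $a\in D$, and otherwise it belongs
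    to a diagram with one arc. So the sum lies in $W$ by the previous paragraph.

    Finally, if $D$ and $M$ are both empty, then $z_Pm_{D,M}=z_P$ is the element attached to the partition with one block.
\end{proof}

\begin{thm}[Theorem~\ref{main:lower}]\label{thm:lower}
    For every configuration $P$ of $n$ points and every $k$,
    \[
        f_k(P)=N_{n,k}+\dim\ker\Phi_k\geq N_{n,k}.
    \]
\end{thm}

\begin{proof}
    The domain of $\Phi_k$ has dimension $f_k(P)$. Its image has dimension $N_{n,k}$, by Proposition~\ref{prop:span} and
    Lemma~\ref{lem:ideal}.
\end{proof}

\begin{rem}
    The induction uses only partitions obtained from $\{P\}$ by repeatedly splitting one block along a line. Thus these
    partitions alone already satisfy the lower bound of Theorem~\ref{thm:lower}.
\end{rem}

\section{Property $\Delta_1$ and the Catalan Gap}
\label{sec:gap}

To prove Theorem~\ref{main:gap}, we multiply the identity of Lemma~\ref{lem:tripod} by elements supported in the three
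sectors, and then use Proposition~\ref{prop:span} in each sector to lift the result to $\ker\Phi_k$.

\begin{thm}[Theorem~\ref{main:gap}]\label{thm:gap}
    Suppose that $P$ contains a tripod. With the notation of Section~\ref{sec:tripods}, let $p=|Q_1|+1$, $q=|Q_2|+1$ and
    $r=|Q_3|+1$. Then $p+q+r=n-2$ and $f(P)\succeq N_n+N_pN_qN_r$.
\end{thm}

\begin{proof}
    The sets $Q_i$ are disjoint and have $n-5$ points in all. Since they index different variables, the space
    $\mathcal M=R(Q_1)R(Q_2)R(Q_3)$ is the tensor product of its three factors. By Lemma~\ref{lem:basis}, the dimension of
    its homogeneous part $\mathcal M_{k-3}$ is the coefficient of $t^k$ in $N_pN_qN_r$. In view of Theorem~\ref{thm:lower},
    it suffices to find an injective linear map $\mathcal M_{k-3}\to\ker\Phi_k$ for each $k\geq3$.

    Let $\eps$ be an assignment and let $m\in\mathcal M_{k-3}$. If some $P_i^\eps$ is empty, then $Z_\eps m=0$. Otherwise,
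    $Z_\eps m$ is an element of degree $k$ in $I(P_1^\eps)I(P_2^\eps)I(P_3^\eps)$. Proposition~\ref{prop:span} applies to each
    factor, and by Lemma~\ref{lem:tripod}, noncrossing partitions of the three sets $P_i^\eps$ combine to a noncrossing
    partition of $P$. In either case, there is an element $u_\eps(m)\in V_k(P)$, involving only partitions which fit $\eps$,
    such that
    \[
        \Phi_k(u_\eps(m))=Z_\eps m .
    \]
    By choosing these elements on a basis, we may take $u_\eps$ to be linear in $m$. Define
    \[
        \rho(m)=\sum_\eps\sgn(\eps)\,u_\eps(m).
    \]
    Lemma~\ref{lem:tripod} shows that $\rho(m)\in\ker\Phi_k$.

    To prove that $\rho$ is injective, define a linear map $\Psi\colon V_k(P)\to E(P-X)$ by
    \[
        \Psi(\pi)=\begin{cases}\psi(F_\pi)&\text{if $\pi$ fits $\eps_0$ or $\eps_1$,}\\ 0&\text{otherwise.}\end{cases}
    \]
    If $\eps\notin\{\eps_0,\eps_1\}$, then $\Psi$ vanishes on every partition which fits $\eps$, by Lemma~\ref{lem:detect}(2),
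    so $\Psi(u_\eps(m))=0$. If $\eps\in\{\eps_0,\eps_1\}$, then $\Psi$ agrees with $\psi\circ\Phi_k$ on every partition which
    fits $\eps$, so $\Psi(u_\eps(m))=\psi(Z_\eps m)$. Hence Lemma~\ref{lem:detect}(1) gives
    \[
        \Psi(\rho(m))=\psi(Z_{\eps_0}m)-\psi(Z_{\eps_1}m)=m,
    \]
    and $\rho$ is injective.
\end{proof}

We now show that the bound is attained. The count compares two configurations which differ by moving one point across
a segment, as is done in \cite{pww} and \cite{cdhm}.

\begin{prop}\label{prop:sharp}
    Let $p,q,r$ be positive integers and let $n=p+q+r+2$. There is a configuration $P$ of $n$ points, without
    Property~$\Delta_1$, such that $f(P)=N_n+N_pN_qN_r$.
\end{prop}

\begin{proof}
    Let $H$ be the vertex set of a convex $(n-2)$-gon, listed in cyclic order as $a,S_{ab},b,S_{bc},c,S_{ca}$, where the sets
    $S_{ab}$, $S_{bc}$ and $S_{ca}$ have $p-1$, $q-1$ and $r-1$ points. Take a point of the open segment $ac$ very close to $c$,
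    and push it slightly into the triangle $abc$. This produces a point $y$, in general position with $H$, such that
    \begin{enumerate}
        \item[(i)] every triangle spanned by $H$ which contains $y$ has $c$ as a vertex;
        \item[(ii)] for $w\in H-\{b,c\}$, the triangle $bcw$ contains $y$ exactly when $w\in S_{ca}\cup\{a\}$.
    \end{enumerate}
    Next, take a point of the open segment $ab$ which is very close to $b$ and lies on no other line spanned by $H\cup\{y\}$.
    Push it slightly toward the side of $c$ to obtain $x$, and slightly toward the other side to obtain $x'$. We may assume that
    \begin{enumerate}
        \item[(iii)] every triangle spanned by $H$ which contains $x'$ has $b$ as a vertex,
    \end{enumerate}
    and that all points of $H$ are extreme in both $P=H\cup\{x,y\}$ and $P'=H\cup\{x',y\}$.

    The triangle $abc$ contains $x$ and $y$, so $P$ lacks Property~$\Delta_1$. A triangle of $P'$ with two interior points
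    would contain $x'$ and $y$. By (i)--(iii), it would be $bcw$ with $w\in S_{ca}\cup\{a\}$, and then $x'$ would be on the wrong
    side of the line $ab$. Hence $P'$ has Property~$\Delta_1$, and $f(P')=N_n$ by Theorem~\ref{thm:cdhm}.

    Identify $P$ with $P'$ by matching $x$ with $x'$. Only the Radon partitions of the sets $\{a,b,x,w\}$ differ between the two
    configurations. Such a Radon partition is $\{a,b,w\},\{x\}$ when $x$ and $w$ are on the same side of the line $ab$, and it is
    $\{a,b\},\{x,w\}$ otherwise. By Remark~\ref{rem:radon}, the difference $f(P)-f(P')$ therefore comes only from partitions
    in which $a$ and $b$ share a block that omits $x$. Such a partition is noncrossing only if this block has no
    point on the side of $x$ and no other block has points on both sides, since a segment joining the two sides crosses the
    segment $ab$. Subject to these conditions, blocks on opposite sides cannot intersect. With
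    $J=S_{bc}\cup S_{ca}\cup\{c,y\}$, we obtain
    \[
        f(P)-f(P')=f_{ab}(S_{ab}\cup\{a,b\})\,f(J\cup\{x\})-f(S_{ab}\cup\{x'\})\,f_{ab}(J\cup\{a,b\}).
    \]
    Each of $S_{ab}\cup\{x'\}$, $J\cup\{x\}$ and $J\cup\{b\}$ has at most one point which is not extreme (in $J\cup\{x\}$, the
    point $x$ is the closest to the line $ab$). So Theorem~\ref{thm:cdhm} gives $f(S_{ab}\cup\{x'\})=N_p$ and
    $f(J\cup\{x\})=f(J\cup\{b\})$, while Lemma~\ref{lem:contract} gives $f_{ab}(S_{ab}\cup\{a,b\})=N_p$. Thus
    \[
        f(P)-N_n=N_p\cdot\big(f(J\cup\{b\})-f_{ab}(J\cup\{a,b\})\big).
    \]

    By (i), the only triangle $abw$ with an interior point in $J\cup\{a,b\}$ is $abc$, and this point is $y$.
    By Lemma~\ref{lem:contract}, the second factor above counts the noncrossing partitions of $J\cup\{b\}$ in which the block
    of $b$ contains $c$ but not $y$. By (ii), this block also avoids $S_{ca}$. No other block has points on both sides of the line
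    $bc$, which separates $S_{bc}$ from $S_{ca}\cup\{y\}$. The second factor is therefore
    \[
        f_{bc}(S_{bc}\cup\{b,c\})\,f(S_{ca}\cup\{y\})=N_qN_r ,
    \]
    again by Lemma~\ref{lem:contract} and Theorem~\ref{thm:cdhm}.
\end{proof}

\begin{cor}[Theorem~\ref{main:equality}]\label{cor:equality}
    Let $n\geq5$. A configuration $P$ of $n$ points has Property~$\Delta_1$ if and only if $|\NC(P)|=C_n$, and also if and only if
    $f_k(P)=N_{n,k}$ for some $k$ with $3\leq k\leq n-2$. Among the configurations without Property~$\Delta_1$, the minimum of
    $|\NC(P)|$ is $C_n+C_{\lfloor (n-2)/3\rfloor}C_{\lfloor (n-1)/3\rfloor}C_{\lfloor n/3\rfloor}$.
\end{cor}

\begin{proof}
    Under Property~$\Delta_1$, all of the equalities hold by Theorem~\ref{thm:cdhm}. Otherwise they all fail by
    Theorem~\ref{thm:gap}, since $N_pN_qN_r$ has a positive coefficient in every degree from $3$ to $n-2$. Setting $t=1$ in
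    Theorem~\ref{thm:gap} and Proposition~\ref{prop:sharp} shows that the least excess over $C_n$ is the minimum of $C_pC_qC_r$
    over positive integers with sum $n-2$. The ratio $C_{m+1}/C_m=(4m+2)/(m+2)$ increases with $m$, so this minimum occurs when
    $p$, $q$ and $r$ differ by at most one.
\end{proof}

\section{Triangles and Rank Symmetry}
\label{sec:symmetry}

It remains to prove Theorem~\ref{main:symmetry}. For the first half, we compare $f_3(P)$ with $f_{n-2}(P)$. Both numbers were
studied by Razen and Welzl \cite{rw}, and we claim no novelty for the elementary count in the next lemma. All sums over $T$ run
over the three-element subsets of $P$, and $n\geq3$.

\begin{lem}\label{lem:rank-two}
    We have $f_{n-2}(P)=N_{n,3}+\sum_T\max(\iota(T)-1,0)$.
\end{lem}

\begin{proof}
    Apart from singletons, a noncrossing partition of rank two consists of an empty triangle or of two disjoint segments.
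    Four points span two pairs of disjoint segments if they are in convex position and three otherwise, and the latter
    happens for $\sum_T\iota(T)$ sets of four points. Hence
    \[
        f_{n-2}(P)=\binom n3-|\{T:\iota(T)>0\}|+2\binom n4+\sum_T\iota(T).
    \]
    The case of convex position shows that $\binom n3+2\binom n4=N_{n,n-2}=N_{n,3}$.
\end{proof}

\begin{thm}[Theorem~\ref{main:symmetry}]\label{thm:symmetry}
    We have $f_3(P)\geq N_{n,3}+\sum_T\binom{\iota(T)}2$, and consequently
    \[
        f_3(P)-f_{n-2}(P)\geq\sum_{T\colon\iota(T)\geq3}\binom{\iota(T)-1}2 .
    \]
    In particular, if $\NC(P)$ is rank-symmetric, then $\iota(T)\leq2$ for all $T$.
\end{thm}

\begin{proof}
    Label each tripod $X$ as in Section~\ref{sec:tripods}, and let $\sigma_X$ be its partition
    $\{\{x,y\},\{a,b\},\{c\}\}$. For an assignment $\eps$ of $X$, let $\pi_\eps\in\NC(P)$ consist of those sets $P_i^\eps$ which are
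    nonempty. Let $\rho_X\in V_3(P)$ be the sum of $\sgn(\eps)\pi_\eps$ over the assignments for which $\pi_\eps$ has three blocks.
    The other assignments have $Z_\eps=0$, so $\rho_X\in\ker\Phi_3$ by Lemma~\ref{lem:tripod}.

    For a tripod $Y$ and a partition $\pi$ of $P$, let $\lambda_Y(\pi)$ be $1$ if $\pi$ restricts to $\sigma_Y$ on $Y$, and $0$
    otherwise. Extend $\lambda_Y$ linearly. Since it vanishes on partitions with fewer than three blocks,
    \[
        \lambda_Y(\rho_X)=\sum_\eps\sgn(\eps)\lambda_Y(\pi_\eps),
    \]
    where now the sum is over all assignments of $X$. If $Y\neq X$, then changing the value of $\eps$ at a fixed point of $X-Y$
    cancels the terms in pairs. If $Y=X$, then only $\eps_0$ contributes, because $x$ and $y$ share only the sector $K_1$ while
    $a$ and $b$ share only $K_2$. So $\lambda_X(\rho_X)=1$, and the elements $\rho_X$ are linearly independent.

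    There are $\sum_T\binom{\iota(T)}2$ tripods, so the first inequality follows from Theorem~\ref{thm:lower}. The second follows
    from Lemma~\ref{lem:rank-two} and the identity $\binom i2-(i-1)=\binom{i-1}2$ for $i\geq1$.
\end{proof}

The corresponding requirement on quadrilaterals is not necessary, as the double chain on eight points shows.

\begin{prop}\label{prop:chain}
    The configuration $P=\{(\pm1,\pm4),(\pm2,\pm5)\}$, with all choices of signs, does not have Property~$\Delta_2$, but $\NC(P)$ is
    graded and rank-symmetric.
\end{prop}

\begin{proof}
    The convex hull of $P$ is a quadrilateral with four interior points, so Property~$\Delta_2$ fails. Call the four upper points
    and the four lower points the two \emph{chains}, and order each from left to right. Each chain is in convex position, and
    within the strip $[-2,2]\times\mathbb R$, no line through two points of the same chain reaches the horizontal axis.
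    This shows that $P$ is in general position and determines its Radon partitions. Given three points of one chain and one of the
    other, the middle of the three lies inside the triangle formed by the rest. Given two points of each chain, the left
    point of each is joined to the right point of the other by two crossing segments.

    Call a block \emph{mixed} if it meets both chains, and \emph{pure} otherwise. By Remark~\ref{rem:radon}, a partition is noncrossing
    exactly when the following conditions hold:
    \begin{enumerate}
        \item each mixed block meets each chain in an interval;
        \item the mixed blocks occur in the same order along both chains;
        \item within each chain, the pure blocks are noncrossing.
    \end{enumerate}
    Thus $f(P)=\sum_{j=0}^4t^jG_j^2$, where $G_j$ counts the ways to choose $j$ disjoint nonempty intervals in one chain together
    with a noncrossing partition of its remaining points, weighted by $t$ for each block of that partition. For $j\geq1$, there are
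    $\binom{s+j}j\binom{3-s}{j-1}$ ways to choose the intervals so that $s$ points remain. Therefore
    \begin{align*}
        G_0&=N_4=t+6t^2+6t^3+t^4, & G_3&=3+4N_1=3+4t,\\
        G_1&=1+2N_1+3N_2+4N_3=1+9t+15t^2+4t^3, & G_4&=1,\\
        G_2&=3+6N_1+6N_2=3+12t+6t^2,
    \end{align*}
    and expanding gives the symmetric polynomial
    \[
        f(P)=t+28t^2+204t^3+531t^4+531t^5+204t^6+28t^7+t^8 .
    \]

    To prove that $\NC(P)$ is graded, let $\pi<\pi'$ and let $S$ be a block of $\pi'$ which contains at least two blocks of $\pi$.
    The blocks of $\pi$ outside $S$ have hulls disjoint from $\conv(S)$, so it suffices to merge two blocks inside $S$ and obtain a
    noncrossing partition of $S$. Conditions (1)--(3) describe $\NC(S)$ as well, once both chains are intersected with $S$, and we
    work in $S$ from now on.

    If one chain has two or more pure blocks, then two of them can be merged, because the classical lattice is graded
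    \cite{kreweras}. So assume that each chain has at most one. If there is no mixed block, then $S$ has just two blocks and we merge them.
    Now suppose that there is a mixed block. A chain has at most four points, so a pure block is an interval, an interval with one
    inner point removed, or the pair of ends of a four-point chain. In the first case, merge it with the mixed block containing an
    adjacent point; in the second, merge it with the mixed block containing the removed point. If neither case occurs,
    then the mixed blocks together fill an interval of each chain. We then merge two consecutive mixed blocks or, if there is only
    one, merge it with a pure block. Each of these mergers preserves (1)--(3).
\end{proof}

\end{document}
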